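\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb{R}}}
\def\Int{\operatorname{Int}}

\begin{document}

\title[On the Minc--Skopenkov criterion]{On the Minc--Skopenkov criterion
for approximability by embeddings: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 57Q35; Secondary 54C25, 05C10}
\keywords{approximability by embeddings, weakly simple polygon,
derivative of a path, transversal self-intersection, standard winding,
thickening}

\begin{abstract}
We give a short self-contained proof of the following result of M.~Skopenkov.

{\bf Theorem.} {\it A simplicial cycle $\varphi:S^1\to\R^2$ with $k$ vertices
is approximable by embeddings if and only if none of
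$\varphi,\varphi',\dots,\varphi^{(k)}$ has a transversal self-intersection or
is a standard $d$-winding with $|d|\ge2$.}

To pass from $\varphi$ to its derivative we minimize a number of crossings,
and to come back we maximize another one. No preliminary reduction to a
combinatorial problem is needed. Minc's criterion for paths follows.
\end{abstract}
\maketitle

\section{Introduction}

We study piecewise linear (PL) {\it paths} $I\to\R^2$ and {\it cycles}
$S^1\to\R^2$. Such a map is {\it approximable by embeddings} if it is a uniform
limit of embeddings. A {\it standard $d$-winding}, $d\ne0$, is a cycle that
runs $|d|$ times around a simple closed polygon and never reverses.

\begin{example}[\cite{Si}]\label{winding}
A standard $d$-winding with $|d|\ge2$ is not approximable by embeddings.
Indeed, fix a point inside the polygon. All nearby cycles have winding number
$\pm d$ about it, whereas a simple closed curve has winding number $0$ or
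$\pm1$.
\end{example}

Minc \cite{Mi} characterized the approximable paths, and M.~Skopenkov \cite{Sk}
the approximable cycles. The purpose of this note is a simpler proof of both
results. We first recall the notions needed to state them.

A simplicial path or cycle $\varphi$ is a walk in its image $G$, a plane graph
without loops or multiple edges. We ignore pauses of the walk, that is, edges
mapped to points. Let $e_1,\dots,e_n$ be the edges of $G$ in the order of
traversal; $n$ is the {\it length} of $\varphi$. For a cycle all sequences are
read cyclically. A {\it run} is a maximal block of equal consecutive terms.
Thus
$$
e_1,\dots,e_n\;=\;\underbrace{a_1,\dots,a_1}_{n_1},\ \dots,\
\underbrace{a_m,\dots,a_m}_{n_m},\qquad n_j\ge1,
$$
where $m$ is the number of runs. If $m\ge2$, the walk passes from $a_j$ to
$a_{j+1}$ at their only common vertex $v_j$. We call the unordered pair
$\{a_j,a_{j+1}\}$ a {\it turn at $v_j$}. The walk has a {\it transversal
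self-intersection} if two of its branches cross at a vertex. This means that
there are turns $\{a,b\}$ and $\{c,d\}$ at this vertex whose four edges are
distinct and have the cyclic order $a,c,b,d$.

Let $G'$ be the graph whose vertices are the edges of $G$ and whose edges are
the turns. The {\it derivative} $\varphi'$ is the walk $a_1,\dots,a_m$ in
$G'$. It is constant if $m=1$, and empty if $\varphi$ is constant or
empty.\footnote{This is the definition of \cite[\S1]{Sk}. The variant in
\cite[\S2]{Sk} replaces a derivative cycle of length $2$ by a path of length
$1$. This does not affect Theorem~\ref{main}, since both satisfy its
conditions. Nor does it matter whether a standard winding may pause, since its
derivative is a winding of the same degree without pauses.}
If $\varphi$ has no transversal self-intersections, then $G'$ has a natural
embedding in the plane, recalled in \S2. So the iterated derivatives
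$\varphi^{(0)}=\varphi,\varphi^{(1)},\dots$ are maps to the plane up to and
including the first one with a transversal self-intersection.

\begin{example}
Let $G$ be a star with edges $a,b,c$. The cycle $aabbccaabbcc$ has no
transversal self-intersections. Its derivative $abcabc$ winds twice around a
triangle. By the next theorem the cycle is not approximable by embeddings
(cf.\ \cite[\S1]{CEX}).
\end{example}

\begin{theorem}\label{main}
Let $\varphi:K\to\R^2$ be simplicial for a triangulation of $K$ with $k$
vertices.

I) \cite{Mi} For $K=I$, the map $\varphi$ is approximable by embeddings if and
only if none of $\varphi^{(0)},\dots,\varphi^{(k)}$ has a transversal
self-intersection.

S) \cite{Sk} For $K=S^1$, the map $\varphi$ is approximable by embeddings if
and only if none of $\varphi^{(0)},\dots,\varphi^{(k)}$ has a transversal
self-intersection or is a standard $d$-winding with $|d|\ge2$.
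\end{theorem}

Both parts are proved in \S2. We end this section by comparing the proof with
earlier ones; see \cite{Su} for a survey.

The closest is the proof in \cite[\S2]{Sk}. It rests on
\cite[Proposition~2.9]{Mi}, which replaces arbitrary approximations by curves
that follow the walk exactly through a system of discs and strips. We call
such curves {\it realizations}. That proof then uses edge contractions,
auxiliary ``semi-derivative'' graphs and maps, and a count of intersections in
three cases. Cortese, Di~Battista, Patrignani and Pizzonia \cite{CDPP} and
Chang, Erickson and Xu \cite{CEX} recognize approximable cycles by two local
operations in place of the derivative. Each operation needs its own invariance
proof, and one must also show that an admissible operation remains available.
The papers \cite{FK,AFT} treat arbitrary graphs by heavier methods. In this
line of work, too, the reduction to realizations is a separate step
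\cite[Lemma~B.2]{CEX}, \cite[\S4]{FK}.

Our proof is simpler in two respects. First, we prove the implications
$$
\varphi\text{ approximable}\ \Longrightarrow\
\varphi'\text{ realizable}\ \Longrightarrow\
\varphi\text{ realizable}\ \Longrightarrow\
\varphi\text{ approximable}.
$$
An arbitrary approximation may oscillate along an edge, but the derivative
forgets exactly these oscillations. So the reduction to realizations becomes a
by-product. Second, in the middle implication one extremal choice restores all
the runs along an edge at once. The curve is not moved, and no auxiliary graphs
or maps appear.

The remaining ideas are borrowed. The plan of differentiating until the walk is
trivial, the thickening $N'$, and the idea of recutting the thickening around a
fixed curve come from \cite{Mi,Sk}. The quantity that decreases in
Lemma~\ref{stop} is the potential of \cite[\S5]{CEX}. Innermost arcs, finger
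moves and the doubling of a path are standard tools; cf.\ \cite{CEX,AAET}.
Finally, it is remarked in \cite[\S2]{Sk}, without details, that an embedding
can be differentiated more simply than is done there. Our proof of
Lemma~\ref{down} may be close to what was meant.

\section{Proofs}

We deduce Theorem~\ref{main} from Example~\ref{winding} and four lemmas. From
plane topology we use only the Jordan--Schoenflies theorem for polygons and the
fact that every embedding of $I$ or $S^1$ in $\R^2$ is a uniform limit of PL
embeddings \cite[Chapters~2, 3, 6]{Mo}. All discs, arcs, curves and
homeomorphisms below are PL.

\begin{definition*}[Thickening]
A {\it thickening} $N\subset\R^2$ of a plane graph $G$ consists of disjoint
{\it discs} $N_v$, one for each vertex, and disjoint rectangular {\it strips}
$N_a$, one for each edge. The strip of $a=uv$ is attached to $N_u$ and $N_v$
along two opposite sides, its {\it ends}, and does not otherwise meet the
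discs. Its other two sides are {\it free}. The strips have the same cyclic
order around $N_v$ as the edges around $v$.
\end{definition*}

A regular neighbourhood of $G$ is an example. Any two thickenings of $G$ are
homeomorphic piece by piece: map the discs by orientation-preserving
homeomorphisms that match the ends, and extend over the strips.

\begin{definition*}[The thickening $N'$ \cite{Mi,Sk}]
Suppose that $\varphi$ has no transversal self-intersections. For each turn
$\{a,b\}$ at each vertex $v$, join $N_a$ to $N_b$ by a band in $N_v$. Since no
two turns cross, the bands can be chosen disjoint. Take the old strips as discs
and the bands as strips. This gives a surface $N'\subset N$, and $G'$ is
embedded in the plane as its core.
\end{definition*}

Since the bands are disjoint, their order along an end $N_a\cap N_v$ is
dictated by the order of their destinations around $N_v$. So the cyclic orders
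at the vertices of $G'$ do not depend on the choices, and every choice of
disjoint bands gives a thickening of $G'$.

\begin{definition*}[Realization, cf.\ $S$-approximations in \cite{Sk}]
Let a cycle $\varphi$ visit the vertices $x_1,\dots,x_n$ in this order. A {\it
realization} of $\varphi$ is a simple closed curve in $\Int N$ that is
transversal to the ends and is cut by them into arcs lying successively in
$$
N_{x_1},\ N_{x_1x_2},\ N_{x_2},\ \dots,\ N_{x_n},\ N_{x_nx_1}.
$$
For a constant cycle, it is any simple closed curve inside the only disc. A
cycle is {\it realizable} if it has a realization in some, and hence in every,
thickening of $G$.
\end{definition*}

\begin{lemma}\label{down}
If a nonconstant cycle $\varphi$ is approximable by embeddings, then it has no
transversal self-intersections and $\varphi'$ is realizable.
\end{lemma}

\begin{lemma}\label{up}
If a nonconstant cycle $\varphi$ has no transversal self-intersections and
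$\varphi'$ is realizable, then $\varphi$ is realizable.
\end{lemma}

\begin{lemma}\label{thin}
A realizable cycle is approximable by embeddings.
\end{lemma}

\begin{lemma}[cf.\ {\cite[Lemma~2.3]{Sk}}]\label{stop}
If $\varphi$ is a cycle with $k$ vertices, then for some $i<k$ the walk
$\varphi^{(i)}$ is constant or a standard winding.
\end{lemma}

The last lemma concerns walks in abstract graphs and does not use the
embeddings.

\begin{proof}[Proof of \ref{main}.S]
Let $\varphi$ be approximable. By Lemmas~\ref{down} and~\ref{thin} and
induction, all its nonempty derivatives are approximable and have no
transversal self-intersections. By Example~\ref{winding}, none is a $d$-winding
with $|d|\ge2$. So the condition of the theorem holds, and it holds for all
$i\ge0$.

Conversely, assume the condition and take the least $i$ given by
Lemma~\ref{stop}. Then $\varphi^{(i)}$ is constant or runs once around a simple
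closed polygon, so it is realizable. Apply Lemma~\ref{up} $i$ times, and then
Lemma~\ref{thin}.
\end{proof}

\begin{proof}[Proof of \ref{main}.I]
The {\it double} $\psi$ of the path $\varphi$ is the cycle that runs along
$\varphi$ and then back. It is approximable if and only if $\varphi$ is. In one
direction, restrict an embedding to a half of the circle. In the other, take
the boundary of a thin neighbourhood of an embedded PL arc.

A path and its double have the same image and the same turns. The derivative of
the double is $a_1,\dots,a_m,a_{m-1},\dots,a_2$, which is the double of the
derivative. Hence $\psi^{(i)}$ is the double of $\varphi^{(i)}$. It is never a
standard winding, and it has a transversal self-intersection exactly when
$\varphi^{(i)}$ has one. By the previous proof, $\varphi$ is approximable if
and only if no $\varphi^{(i)}$, $i\ge0$, has a transversal self-intersection.
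Differentiation shortens a nonconstant path, so $\varphi^{(i)}$ is empty for
$i\ge k$.
\end{proof}

\begin{proof}[Proof of \ref{down}]
Let $N$ be a regular neighbourhood of $G$. Consider the simple closed curves in
$\Int N$, transversal to the ends, with the following property:

\smallskip
$(*)$ the curve visits the strips in the order $N_{a_1},\dots,N_{a_m}$, if
consecutive visits to the same strip are counted as one.
\smallskip

Such curves exist. Indeed, cut $S^1$ into consecutive arcs $J_1,\dots,J_m$ with
$\varphi J_j=a_j$. If a general position embedding $f$ is close enough to
$\varphi$, then $fJ_j$ lies in $\Int N$ and meets $N_{a_j}$ but no other strip.

Choose such a curve $C$ with the {\it fewest} crossings with the ends. Suppose
that an arc of $C\cap N_v$ has both endpoints on the same end $N_v\cap N_a$.
Together with a segment of this end it bounds a disc in $N_v$. Any other arc of
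$C$ in that disc has both endpoints on the segment, so by passing to an
innermost arc we may assume that there is none. Push the arc across the disc
into $N_a$. This preserves $(*)$ and removes two crossings, a contradiction.

So each arc of $C$ in a disc joins two distinct strips. If $m=1$, then $C$ lies
inside the only strip and we are done. Otherwise $C$ consists of arcs lying
successively in $N_{a_1},N_{v_1},\dots,N_{a_m},N_{v_m}$. Every turn at $v$ is
thus represented by an arc in $N_v$. These arcs are disjoint, so $\varphi$ has
no transversal self-intersections.

Among the arcs representing a turn $\{a,b\}$ at $v$, take the two outermost
ones. With segments of the two ends they bound a quadrilateral containing the
rest; it may degenerate to a single arc. An arc of another turn cannot meet
this quadrilateral, for it would lie inside and end on $N_a\cup N_b$. So the
quadrilaterals of distinct turns are disjoint. Widen them slightly and use them
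as the bands of $N'$. Then $C$ is a realization of $\varphi'$.
\end{proof}

\begin{proof}[Proof of \ref{up}]
Take a realization $C$ of $\varphi'$ in $N'\subset N$. It meets the strips of
$N$ in successive {\it strands} $c_1,\dots,c_m$, where $c_j\subset N_{a_j}$. If
$m\ge2$, then $c_j$ is an arc from $N_{v_{j-1}}$ to $N_{v_j}$. If $m=1$, then
$c_1=C$. A {\it gate} in a strip $N_a$ is a simple arc, transversal to $C$,
that joins the two free sides through the interior of $N_a$. We claim that

\smallskip
$(**)$ each strip has a gate $\gamma$ with $|\gamma\cap c_j|=n_j$ for all
strands $c_j$ in this strip.
\smallskip

This implies the lemma. Indeed, shrink each strip to a thin neighbourhood of
its gate, and add the two remaining parts to the adjacent discs. We get a new
thickening of $G$. In it $c_j$ goes back and forth through the strip of $a_j$
exactly as the $j$-th run goes along $a_j$. So the same curve $C$ is a
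realization of $\varphi$.

To prove $(**)$, fix a strip. A gate separates its two ends. So it crosses
$c_j$ an odd number of times exactly when $c_j$ joins different ends, that is,
when $v_{j-1}\ne v_j$, that is, when $n_j$ is odd. (For $m=1$ both numbers are
even.) Thus $|\gamma\cap c_j|\equiv n_j\pmod 2$ for every gate $\gamma$.

The strands cut the strip into {\it regions}. A gate that follows a shortest
chain of adjacent regions from one free side to the other crosses each strand
at most once. So there are gates with $|\gamma\cap c_j|\le n_j$ for all strands
in the strip. Among them choose $\gamma$ with the {\it most} crossings with
$C$. Call a strand {\it deficient} if its inequality is strict. By parity, it
then lacks at least two crossings.

Suppose that there is a deficient strand. If $\gamma$ enters a region bordered
by no deficient strand, then it crosses all the strands bordering this region,
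because $n_j\ge1$. So it enters all the adjacent regions. Since the strip is
connected, $\gamma$ must therefore enter a region bordered by some deficient
strand $c$. In this region join $\gamma$ to $c$ by a simple arc that meets
$\gamma\cup C$ only at its endpoints. Push a thin finger of $\gamma$ along this
arc and just across $c$ (Fig.~\ref{fig}). The new gate has two more crossings
with $c$ and no other new crossings. This contradicts the choice of $\gamma$
and proves $(**)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \s in {0,8} {
  \begin{scope}[xshift=\s cm]
  \fill[gray!12] (0,0) rectangle (6,3);
  \draw (0,0)--(6,0) (0,3)--(6,3);
  \draw[dotted] (0,0)--(0,3) (6,0)--(6,3);
  \draw[very thick] (0,0.6)--(6,0.6);
  \draw[very thick,rounded corners] (0,1.1)--(1.8,1.1)--(1.8,2.5)--(0,2.5);
  \draw[very thick,rounded corners] (6,1.1)--(4.2,1.1)--(4.2,2.5)--(6,2.5);
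  \end{scope}
}
\draw[densely dashed] (3,0)--(3,3);
\draw[->] (6.5,1.5)--(7.5,1.5);
\draw[densely dashed] (11,0)--(11,1.5)--(9.2,1.5)--(9.2,1.8)--(12.8,1.8)
  --(12.8,2.1)--(11,2.1)--(11,3);
\end{tikzpicture}
\caption{Two finger moves give a gate (dashed) for runs of lengths $1,2,2$}
\label{fig}
\end{figure}

\begin{proof}[Proof of \ref{thin}]
Given $\varepsilon>0$, choose a regular neighbourhood $N$ of $G$ whose discs
have diameter less than $\varepsilon$, and whose strips are fibred by arcs of
diameter less than $\varepsilon$, each crossing the edge once. Take a
realization in $N$. Its arcs in a strip are disjoint and join the two ends, so
they meet both ends in the same order. Hence we may straighten them, keeping
their endpoints and their disjointness, so that each meets every fibre once.
Now the curve and $\varphi$ pass through the same discs and fibres in the same
order. Parametrize the curve by an embedding $f$ so that $f(t)$ and
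$\varphi(t)$ always lie in a common disc or fibre. Then $f$ is
$\varepsilon$-close to $\varphi$.
\end{proof}

\begin{proof}[Proof of \ref{stop}]
For a cycle $\varphi$ of length $n$ whose image $G$ has $V$ vertices and $E$
edges, put $p(\varphi)=n-V$. Let $\varphi$ be nonconstant, so that
$0\le p(\varphi)\le n-2$. Let $s$ be the number of its reversals, that is, of
indices $i$ with $e_i=e_{i+1}$. Then $\varphi'$ has length $n-s$ and $G'$ has
$E$ vertices. Hence
$$
p(\varphi)-p(\varphi')=s+E-V.
$$
The walk reverses at every vertex of degree $1$. If $G$ is a tree, then $s\ge2$
and $E-V=-1$, so the difference is positive. Otherwise $E\ge V$, and the
difference is positive unless $s=0$ and $E=V$. In that case all degrees are at
least $2$ and their average is $2$. So $G$ is a circle and $\varphi$ is a
standard winding.

If the lemma failed, then $p(\varphi^{(0)})>\dots>p(\varphi^{(k-1)})$ would be
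$k$ distinct integers between $0$ and $k-2$, which is impossible.
\end{proof}

\end{document}
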